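\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

\title[The power of $2$ in half-integral weight coefficients]
{The power of $2$ in almost all coefficients of a mock theta function
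and related half-integral weight forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Garvan proved the mod $4$ conjectures for odd-balanced unimodal
sequences by comparing the mock theta function $A(q)$ with Hurwitz class
numbers. We show that for almost all $n$ with $8n-1$ square-free, the $2$-adic
valuation of the $n$th coefficient of $A(q)$ is the number of prime factors of
$8n-1$, up to an error that is bounded in probability. We obtain the same result
for overpartitions and for sums of $4s+3$ squares, at square-free
$n\not\equiv7\pmod 8$. These are cases of a general theorem on forms of
half-integral weight, which need not be eigenforms. For class numbers the
statement is due to Smith. Our proof uses only modular forms mod $2$ and
R\'edei's theory of the $4$-rank, together with standard analytic estimates.
\end{abstract}

\maketitle

\section{Introduction}

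The second order mock theta function
$$
A(q)=\sum_{n\ge1}N_A(n)q^n=\sum_{n\ge0}\frac{q^{n+1}(-q^2;q^2)_n}{(q;q^2)_{n+1}}
$$
is a rank difference. By Kim, Lim and Lovejoy \cite{KLL}, $N_A(n+1)$ counts the
odd-balanced unimodal sequences of size $2n+2$ with rank $0$ mod $4$, minus
those with rank $2$ mod $4$. Chen and Garvan \cite{CG} settled the mod $4$
conjectures of \cite{BOPR} and \cite{KLL}. Their starting point
\cite[Lemma 3.1]{CG} is the congruence
\begin{equation}\label{eq:CG}
(-1)^{n+1}N_A(n)\equiv H(8n-1)\pmod 4,
\end{equation}
where $H$ is the Hurwitz class number.

Let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$, and let $\omega(n)$
be the number of \emph{odd} primes dividing $n$. By genus theory both sides of
\eqref{eq:CG} vanish mod $4$ for almost all $n$. So \eqref{eq:CG} leaves open
the size of $\nu(N_A(n))$ for a typical $n$. The same question arises for the
numbers $r_k(n)$ defined, for odd $k$ of either sign, by
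$$
\theta^k=\sum_{n\ge0}r_k(n)q^n,\qquad \theta=\sum_{x\in\Z}q^{x^2}.
$$
Here $(-1)^nr_{-1}(n)=\overline p(n)$ is the number of overpartitions of $n$.
Mahlburg \cite{Ma} conjectured that any fixed power of $2$ divides
$\overline p(n)$ for almost all $n$, and this was recently proved in \cite{Div}.
Our concern is the opposite inequality.

We say that a function $e(n)$ is \textbf{bounded in probability} on a set of
integers if the upper density of the $n$ in that set with $e(n)\ge J$ tends to
$0$ as $J\to\infty$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(1)] On the set of $n$ with $8n-1$ square-free,
$$\nu(N_A(n))-\omega(8n-1)+1$$
is non-negative and bounded in probability.
\item[(2)] Let $k\equiv3\pmod4$ be any integer. On the set of square-free $n>2$
with $n\not\equiv7\pmod8$,
$$\nu(r_k(n))-\omega(n)-2$$
is non-negative and bounded in probability.
\end{enumerate}
\end{theorem}

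The Erd\H os--Kac theorem for square-free integers in a progression now gives

\begin{cor}
On these two sets respectively, $\nu(N_A(n))$ and $\nu(\overline p(n))$ are
asymptotically normal with mean and variance $\log\log n$.
\end{cor}

The proof has two parts. In the first we raise the modulus in \eqref{eq:CG}
until it reaches the first binary digit not forced to vanish by genus theory.

\begin{theorem}\label{thm:cong}
If $8n-1$ is square-free then
$$(-1)^{n+1}N_A(n)\equiv H(8n-1)\pmod{2^{\omega(8n-1)}}.$$
If $k\equiv3\pmod4$ and $n>2$ is square-free then
$$r_k(n)\equiv r_3(n)\pmod{2^{\omega(n)+3}}.$$
\end{theorem}

That digit is zero for a positive proportion of $n$. The second and main part
shows that one digit, together with modularity, is nevertheless enough.

Call a weakly holomorphic modular form \textbf{$2$-regular} if it is holomorphic
at all cusps whose denominator is divisible by a sufficiently large power of $2$.
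We allow $\Q_2$-linear combinations of forms with rational coefficients. Let
$\chi$ be a real character mod $8$. A sequence $a(n)\in\Q_2$ with bounded
denominators, defined for odd $n>0$, is \textbf{admissible} of weight $k+\frac12$
and character $\chi$ if the following holds. For each odd square-free $m>1$,
$$
a_m:=\sum_{(n,2m)=1}a(mn)q^n
$$
is a $2$-regular form of weight $k+\frac12$ and character $\chi\leg{m}{\cdot}$,
in the sense of Shimura \cite{Sh}, whose level divides a power of $2m$.

\begin{theorem}\label{thm:gen}
Let $\delta\in\{1,2\}$, and let $b(n)$ be the number of classes in each genus of
$\Q(\sqrt{-\delta n})$. Let $a$ be an admissible sequence supported on one
residue class mod $8$. Suppose that
\begin{equation}\label{eq:hyp}
a(n)\equiv2^{\omega(n)}b(n)\pmod{2^{\omega(n)+1}}
\end{equation}
for all square-free $n$ in that class with $\omega(n)\ge2$. Then
$\nu(a(n))-\omega(n)$ is bounded in probability on these $n$.
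\end{theorem}

Theorem \ref{thm:main} follows from Theorems \ref{thm:cong} and \ref{thm:gen}.
For (1) take $a(8n-1)=2(-1)^{n+1}N_A(n)$. For (2) take $a(n)=r_k(\delta n)/4$ on
one class mod $8$, and use Gauss's formula
$r_3(\delta n)=12\cdot2^{\omega(n)}b(n)$, valid for square-free $\delta n>3$ with
$\delta n\not\equiv7\pmod8$. Admissibility is checked in Section \ref{sec:cong}.

\begin{remark}
When $a(n)$ is a constant multiple of the class number, Theorem \ref{thm:gen} is
a consequence of Smith's theorem \cite{Sm} on $2$-class groups. The closest
results for cusp forms are the recent theorems of OpenAI \cite{OAI} and of
Burungale and Tian \cite{BT} on twists of elliptic curves, which also study
normalized valuations of weight $3/2$ coefficients. All of this work passes
through the class groups or Selmer groups attached to one eigenform. The
functions $A(q)$ and $1/\theta$ are not eigenforms, and we know of no group whose
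order is one of their coefficients.

Boxes, grids and the refinement of grids by additive conditions come from
\cite{Sm}. Multiplying by a theta function to reach integral weight mod $2$ is a
device of Ono and Skinner \cite{OS}. Our use of Hecke algebras mod $2$ follows
Nicolas and Serre \cite{NS} and Bella\"iche \cite{Be}. The new ingredient is
Proposition \ref{prop:diff}. It computes a $2j$-fold difference of
$a(n)/2^{\omega(n)}$ modulo $2^{j+1}$, for every $j$, from \eqref{eq:hyp} alone.
It takes the place of Smith's governing expansions.
\end{remark}

Section \ref{sec:class} contains the facts about R\'edei matrices that we need.
Theorem \ref{thm:cong} is proved in Section \ref{sec:cong} and
Theorem \ref{thm:gen} in Section \ref{sec:main}. Throughout,
$\leg{\cdot}{\cdot}$ is the Kronecker symbol, $q=e^{2\pi i\tau}$, and $g(n)$ is
the coefficient of $q^n$ in a series $g$.

\section{Class numbers and R\'edei matrices}\label{sec:class}

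Let $n>1$ be odd and square-free. Write the discriminant of
$\Q(\sqrt{-\delta n})$ as a product of prime discriminants $p^*$. The R\'edei
matrix $R$ over $\F_2$ is indexed by the ramified primes. It has
$(-1)^{R_{p'p}}=\leg{p^*}{p'}$ for $p\ne p'$, and each row has sum zero. The rows
indexed by the primes dividing $\delta n$ add up to zero. R\'edei's theorem says
that $b(n)$ is odd if and only if $R$ has corank $1$; see \cite{St}. Let $M=M(n)$
be obtained from $R$ by deleting the row and column of the least prime factor of
$n$. Then
\begin{equation}\label{eq:redei}
b(n)\equiv\det M(n)\pmod2.
\end{equation}
We write $e_p$ for the unit vector with index $p$. Changing both symbols between
two odd primes $p,p'$ adds $(e_p+e_{p'})(e_p+e_{p'})\tp$ to $R$.

\subsection{Boxes}
Let $X$ be large, $L=\log\log X$ and $z=\exp(L^3)$. Cut $(z,\infty)$ into
consecutive intervals whose endpoints have ratio $1+L^{-2}$. A \textbf{box} is
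the set of all $n=n_0p_1\cdots p_t$, where $n_0$ is a fixed odd square-free
number with no prime factor above $z$, and $p_i$ runs over the primes in a fixed
interval $I_i$, with $I_1<\dots<I_t$. We put $y=p_t$. Let $\cI$ be the set of $i$
for which $I_i$ lies between $\exp((\log X)^{0.8})$ and $\exp((\log X)^{0.9})$.

All but $o(X)$ of the odd square-free $n\le X$ lie in boxes which are contained
in $[1,X]$ and satisfy
\begin{gather*}
1\le\omega(n_0)\le4\log L,\qquad 0.9L\le t\le1.1L,\\
|\cI|\ge L/20,\qquad \min I_t>\exp((\log X)^{0.99}).
\end{gather*}
Indeed, only $O(X/\log z)$ integers have two prime factors in one interval, the
displayed conditions follow from the Tur\'an--Kubilius inequality, and two
elements of such a box have ratio $1+o(1)$. From now on $n$ is uniformly
distributed on the union of these boxes. Put
$$
P(n)=\Bigl\{i\in\cI:\ p_i\equiv1\ (\mathrm{mod}\ 4),\ \leg{p_i}{y}=1\Bigr\}.
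$$

\subsection{Vectors near the kernel}
Part (1) of the next lemma is a weak form of a theorem of Fouvry and Kl\"uners
\cite{FK}.

\begin{lemma}\label{lem:bal}
\begin{enumerate}
\item[(1)] For $\rho\ge1$, the probability that $M$ has corank at least $\rho$ is
at most $1/(2^\rho-1)+o(1)$.
\item[(2)] Fix $c$. With probability $1-o(1)$ we have
$|P(n)|=(\frac14+o(1))|\cI|$ and
\begin{equation}\label{eq:bal}
\Bigl|\sum_{i\in P(n)}(-1)^{v_{p_i}+w_{p_i}}\Bigr|\le L^{3/4}
\end{equation}
for every $(v,w)\ne(0,0)$ such that $Mv$ and $M\tp w$ have at most $c$ non-zero
entries.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Heath-Brown's estimate \cite[Lemma 4]{HB}. For odd $k\asymp N$ and
$k'\asymp N'$, and bounded coefficients, it states that
$$\sum\alpha_k\beta_{k'}\leg{k}{k'}\ll NN'\min(N,N')^{-1/32}.$$
In a box, prescribe the residues of the $p_i$ mod $8$ and their symbols at the
primes dividing $n_0$. The indicator of this event, times any non-empty product
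of symbols $\leg{p_i}{p_j}$ with $i<j$, has mean $O(z^{-1/33})$. There are
$\exp(O(L^2))$ events and products. So, with an error $o(1)$ in total variation,
we may treat the $\leg{p_i}{p_j}$ as independent uniform signs, independent of
the prescribed data. With the prime number theorem mod $4$ this gives the size of
$P(n)$. We may also assume that at least $t/3$ of the $p_i$ are $3$ mod $4$.

Call $p_1,\dots,p_{t-1}$ ordinary, and call $y$ and the primes dividing $2n_0$
special. We claim that with probability $1-o(1)$, every $e\ne1$ which is $\pm$ a
product of distinct special primes is a non-residue of more than $c$ ordinary
primes. For the $L^{O(1)}$ values of $e$ divisible by $y$ this follows from
independence. Otherwise let $d\le\exp(L^4)$ be the odd part of $|e|$. For
$x\ge\sqrt X$, the bound $L(1+1/\log x,\leg{4e}{\cdot})\ll\log|4e|$ gives
$$
\sum_{z<p\le x,\ \leg ep=-1}\frac1p\ge\frac L2-O(\log L).
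$$
Let $f$ be the completely multiplicative function equal to $1/2$ at the primes
$p>z$ with $\leg ep=-1$, and to $1$ at all other primes. An exceptional $n$ has
$f(n/d)\ge2^{-c-1}$. By \cite[Theorem 01]{HT},
$$\sum_{k\le x}f(k)\ll x\exp\Bigl(\sum_{p\le x}\frac{f(p)-1}p\Bigr).$$
Taking $x=X/d$ and summing over $e$ gives $O(XL^{O(1)}\exp(-L/4))$ exceptions.
This proves the claim.

Write $\bar v$ for the restriction of $v$ to the $u=t-1$ ordinary primes. Suppose
that $v\ne0$ and $\bar v$ is constant. Extend $v$ by $0$ at the deleted index. If
$\bar v\neq0$, add the known right or left kernel vector of $R$. The result is
non-zero and supported on special primes. Hence the ordinary entries of $Mv$, and
those of $M\tp v$, are given by the symbols $\leg ep$ for some $e$ as above. So
both vectors have more than $c$ non-zero entries.

Now condition on the residues mod $8$ and on all symbols involving a special
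prime. Then $M=M_0+S$, where $M_0$ is fixed and $S$ is a uniform symmetric
$u\times u$ matrix with $S\mathbf 1=0$. If $\bar v$ is not constant then $S\bar v$
is uniform on a set of size $2^{u-1}$. If $\mathbf1,\bar v,\bar w$ are linearly
independent then $(S\bar v,S\bar w)$ is uniform on a set of size $2^{2u-3}$.

The linear forms $w\tp M$ with $\bar w$ constant do not depend on $S$, and are
non-zero for $w\ne0$. They cut out a space of dimension $u-1$ containing
$\ker M$. Each non-zero vector in it lies in $\ker M$ with probability at most
$2^{1-u}$. So $|\ker M|-1$ has mean at most $1$, which gives (1).

For (2), fix the values of $Mv$ and $M\tp w$ and the special coordinates of $v$
and $w$. There are $L^{O(1)}$ choices. By Hoeffding's inequality, \eqref{eq:bal}
fails for a proportion $O(\exp(-\sqrt L/3))$ of the vectors $\bar v+\bar w$. The
union bound therefore deals with the cases $v=0$, $w=0$, and
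$\mathbf1,\bar v,\bar w$ independent. In the remaining case $\bar v+\bar w$ is
constant, so $S\bar v=S\bar w$. Adding the two equations prescribes the product
of $\bar v$ with the ordinary block of $M+M\tp$. By quadratic reciprocity this
block has rank at least $t/3-2$. So there are $O(2^{u-t/3})$ choices of $\bar v$,
each a solution with probability at most $2^{1-u}$.
\end{proof}

\section{Congruences modulo growing powers of $2$}\label{sec:cong}

\subsection{Half-integral weight forms mod $2$}
For odd $u>0$ put $u^*=\leg{-4}uu$. Let $\Theta_N=\sum q^{x^2}$, summed over the
$x\ge1$ prime to $N$. It has weight $\frac12$ and trivial character.

\begin{lemma}\label{lem:mod2}
Let $g=g_1+\dots+g_r$. Here $g_i$ is a $2$-regular form of weight $k_i+\frac12$,
level $N$ and real character $\chi_i$, supported on positive exponents prime to
$N$. Suppose that $\langle u\rangle g:=\sum\chi_i(u)(u^*)^{k_i}g_i$ has
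coefficients in $\Z_2$ for all $u$ prime to $N$.
\begin{enumerate}
\item[(1)] For distinct primes $p,p'\nmid N$, the parity of $g(pp')$ depends only
on their Frobenius classes in a finite extension of $\Q$ unramified outside $N$.
If the classes are equal then
$$g(pp')\equiv g(p^2)+(\langle p\rangle g)(1)\pmod2.$$
\item[(2)] Suppose also that $\langle u\rangle g\equiv g\pmod2$ for all $u$. Then
there are a finite commutative $\F_2$-algebra $\TT$, a linear form
$\ell:\TT\to\F_2$ whose kernel contains no non-zero ideal, and a continuous class
function $T:\mathrm{Gal}(\overline\Q/\Q)\to\TT$ unramified outside $N$, such that
\begin{gather}
T(\sigma)T(\sigma')=T(\sigma\sigma')+T(\sigma\sigma'^{-1}),\label{eq:trace}\\
g(p_1\cdots p_s)\equiv\ell\bigl(T(\Fr_{p_1})\cdots T(\Fr_{p_s})\bigr)\pmod2
\label{eq:coef}
\end{gather}
for distinct primes $p_i\nmid N$. The function $T$ vanishes at $1$ and at complex
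conjugation, and $\TT$ is spanned by $1$ and the values of $T$. If $g(p)$ is even
for all primes $p$ then $g\equiv g(1)\Theta_N\pmod2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $\theta(2^s\tau+\frac12)$ is $1$ mod $2$, and vanishes at every cusp
whose denominator is not divisible by $2^{s+1}$. Take $s$ large and let $E$ be a
large odd power of it. Then each $g_iE$ is holomorphic of integral weight.

Consider the $\Z_2$-algebra generated by the Hecke and diamond operators prime to
$N$ on the direct sum of the corresponding spaces. Deligne's Galois
representations give a continuous trace $T$ and determinant $D$ with values in
this algebra. They satisfy $T(\Fr_p)=T_p$, $T(1)=2$, $T=0$ at complex
conjugation, and
$$T(\sigma)T(\sigma')=T(\sigma\sigma')+D(\sigma')T(\sigma\sigma'^{-1}).$$
On $g_iE$ the operator $D(\Fr_p)$ acts as $\chi_i(p)(p^*)^{k_i}$ times a unit
independent of $i$. Let $\ell$ send an operator to the first coefficient of its
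value on $gE$. The algebra is spanned by the $T_nD(\sigma)$, so $\ell$ is
integral, and $\ell(T_n)\equiv g(n)\pmod2$. Now (1) follows from
$T_p^2=T_{p^2}+D(\Fr_p)$.

For (2), divide by the largest ideal on which $\ell$ is even. In the quotient
$D=1$, and \eqref{eq:trace} gives the spanning statement. If $g(p)$ is always
even then $T=0$ in the quotient, and the Hecke recursion gives the last claim.
\end{proof}

\subsection{Two primes suffice}
Fix $\chi$. On admissible sequences of weight $k+\frac12$ define
$$
[u]a=(u^*)^ka,\qquad
W_pa(n)=a(p^2n)+\Bigl(\chi(p)\leg np(p^*)^k-2\Bigr)a(n).
$$
We extend these operators to the direct sum over all weights, and evaluate an
element of this sum by adding its components.

\begin{lemma}\label{lem:lift}
Let $\cL$ be a $\Z_2$-submodule of this direct sum with uniformly bounded
denominators. Suppose that for all $a\in\cL$:
\begin{enumerate}
\item[(a)] $[u]a-a\in2\cL$ for all odd $u$;
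\item[(b)] for each odd prime $p$ and odd $n$ prime to $p$, we have
$W_pa(n)=4a'(n)$ for some $a'\in\cL$;
\item[(c)] $\nu(a(n))\ge\omega(n)$ for odd square-free $n$ with
$\omega(n)\in\{1,2\}$.
\end{enumerate}
Then $\nu(a(n))\ge\omega(n)$ for all $a\in\cL$ and all odd square-free $n>1$.
\end{lemma}

\begin{proof}
All indices $m,n$ below are odd and square-free. For $m>1$, the least valuation
of a coefficient of $a_m$, as $a$ runs over $\cL$, is attained at the exponent
$1$ or at a prime exponent. This follows from (a) and Lemma \ref{lem:mod2}(2),
after dividing by the corresponding power of $2$.

Let $k\ge3$ and assume the result for $\omega(n)<k$. If $\omega(m)=k-2$ then
$a_m/2^{k-2}$ is integral and is even at primes. Hence
\begin{equation}\label{eq:theta}
a_m\equiv a(m)\Theta_{2m}\pmod{2^{k-1}}.
\end{equation}
It follows that $2^{k-1}\mid a(n)$ whenever $\omega(n)\ge k-1$, and then that
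\eqref{eq:theta} holds whenever $\omega(m)\ge k-2$. Fix $a\in\cL$ and put
$\varepsilon(n)=a(n)/2^{k-1}\bmod2$. We must show that $\varepsilon(n)=0$ when
$\omega(n)=k$.

Let $\omega(m)\ge k-2$, and apply Lemma \ref{lem:mod2}(1) to
$(a_m-a(m)\Theta_{2m})/2^{k-1}$. We find that $\varepsilon(mpp')$ depends only on
the Frobenius classes of $p$ and $p'$ in an extension unramified outside $2m$. If
these classes are equal then, by (b),
\begin{equation}\label{eq:twin}
\varepsilon(mpp')\equiv W_pa(m)/2^{k-1}\equiv0\pmod2.
\end{equation}

Now let $\omega(m)\ge k-1$, and take $\TT,T,\ell$ for $a_m/2^{k-1}$. The last
paragraph, applied to $m/p$, shows that $\ell\circ T$ is unramified at each
$p\mid m$. By \eqref{eq:trace}, $T$ itself is then unramified outside $2$. By
\eqref{eq:twin}, $T(\sigma)^2=0$ for all $\sigma$. Let $\fm$ be the ideal
generated by the values of $T$; it is nilpotent. From \eqref{eq:trace} we get
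$T(\sigma\sigma'^2)\equiv T(\sigma)\pmod{\fm^2}$. So $T\bmod\fm^2$ factors
through $\mathrm{Gal}(\Q(i,\sqrt2)/\Q)=(\Z/8\Z)^\times$, and it vanishes at
$\pm1$. Thus $\fm$ is generated by two elements of square zero. Therefore
$\fm^3=0$, and $T(\Fr_p)T(\Fr_{p'})=0$ unless $\{p,p'\}\equiv\{3,5\}\pmod8$.

If $\omega(n)\ge k+1$ and $\varepsilon(n)\ne0$, this forces every pair of prime
factors of $n$ to be $\{3,5\}$ mod $8$, which is impossible. Hence $\fm^2=0$. So
for $\omega(n)=k$, the value $\varepsilon(n)$ depends only on the residues mod
$8$ of the prime factors of $n$. It vanishes if one residue is $\pm1$, and by
\eqref{eq:twin} it vanishes if two residues are equal. Since $k\ge3$, it always
vanishes.
\end{proof}

\subsection{Hecke operators on $\Gamma_0(4)$}
Let $F=\eta(4\tau)^8/\eta(2\tau)^4$ and $\lambda=16F/\theta^4$. The Hauptmodul
$\lambda$ takes the values $0,1,\infty$ at the cusps $\infty,0,\frac12$ of
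$\Gamma_0(4)$. At these cusps $\lambda/16$, $(1-\lambda)/16$ and $1/(16\lambda)$
are local parameters with integral expansions and leading coefficient $\pm1$. Put
$$\phi_1=(1-\lambda)F/\eta^3=q^{7/8}+\cdots.$$
We write $\cT_p$ for Shimura's operator $T(p^2)$. Forms with the multiplier of
$\eta^{-3}$ are indexed by their expansions after $\tau\mapsto8\tau$, and then
have trivial character.

\begin{lemma}\label{lem:hecke}
Let $\phi$ be $\theta^k$ with $k$ odd, or $\phi_1$, and let $p$ be an odd prime.
There is a constant $c_p\in\Z_2$ such that
$$
(\cT_p-c_p)\phi\in16\lambda\phi\,\Z_2[\lambda],\qquad
(\cT_p-c_p)\bigl(\phi\,\Z_2[\lambda]\bigr)\subset4\phi\,\Z_2[\lambda].
$$
\end{lemma}

\begin{proof}
The rational forms with the weight and multiplier of $\phi$, and with no pole
except at $\frac12$, make up $\phi\,\Q[\lambda]$. This space is stable under
$\cT_p$. For a polynomial $G$ we have
$$
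\cT_p(\phi\,G(\lambda))=\phi\sum_{i\ge0}u_i(\lambda)\frac{G^{(i)}(\lambda)}{i!},
\qquad
u_i=\frac1\phi\sum_{s=0}^i\binom is(-\lambda)^{i-s}\cT_p(\phi\lambda^s).
$$
The formula for $u_i$ is unchanged if $\lambda$ is replaced by $\lambda-1$. At
each cusp, $\cT_p$ does not increase the $2$-adic size of a Fourier expansion,
and the expansion of the eta-quotient $\phi$ is its leading term times a unit.
Hence $u_i$ lies in each of
$$16^i\Z_2[\lambda/16],\qquad16^i\Z_2[(1-\lambda)/16],\qquad16^{-i}\Z_2[16\lambda].$$
The first claim follows, with $c_p=u_0(0)$.

Put $r=|16|_2$. The cube of the supremum of a polynomial on the $2$-adic unit
disc is at most the product of its suprema on the discs $|\lambda|\le r$,
$|\lambda-1|\le r$ and $|\lambda|\le1/r$. This is clear for linear polynomials,
and all four norms are multiplicative. So the coefficients of $u_i$ have
valuation at least $4i/3$. They are rational, hence divisible by $4$ for $i\ge1$.
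\end{proof}

\subsection{The mock theta function $A(q)$}
Put $\cA(\tau)=q^{-1/8}A(-q)$. Let $\mathcal M=q^{-1/8}(-2+90q+462q^2+\cdots)$ be
the weight $\frac12$ mock modular form on $\mathrm{SL}_2(\Z)$ of Mathieu
moonshine. It has the multiplier of $\eta^{-3}$, and its shadow is a multiple of
$\eta^3$. For Ramanujan's second order function $\mu(q)$ one has
$q^{-1/8}\mu(q)+4\cA=(\theta^4-16F)/\eta^3$ \cite{Mc}. Moreover
$-2q^{-1/8}\mu(q)$ is the series $H_{4B}$ of \cite{CDH}, which is $\mathcal M/6$
plus $\eta^{-3}$ times an element of $M_2(\Gamma_0(4))$. That space is spanned by
$\theta^4$ and $F$. Comparing two coefficients gives
\begin{equation}\label{eq:Aid}
\cA=\frac{\mathcal M}{48}+\frac{\theta^4-80F}{24\eta^3}.
\end{equation}
At the cusp $0$ the constant terms of $\theta^4$ and $F$ are $-\frac14$ and
$-\frac1{64}$, so $\cA$ has no pole there. Passing to the cusp $\frac12$
interchanges $\theta^4$ and $16F$. Up to a root of unity, the expansion of $\cA$
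there is therefore $\cA-(\theta^4-16F)/(4\eta^3)$, with coefficients in
$\frac14\Z$. The expansion of $\phi_1$ there has leading coefficient of valuation
$-8$.

Let $a(n)$ be the coefficients of $\cA(8\tau)$. Let $h(n)=H(n)$ for
$n\equiv7\pmod8$, and $h(n)=0$ otherwise. By \eqref{eq:Aid} and Zagier's theorem
\cite{Za}, both series have modular completions whose non-holomorphic parts are
supported on the exponents $-x^2$. These parts contribute nothing to $a_m$ and
$h_m$ when $m>1$. So $a$ and $h$ are admissible, with trivial character and
weights $\frac12$ and $\frac32$.

\begin{proof}[Proof of the first congruence of Theorem \ref{thm:cong}]
Put $c'_p=(1+p)/p^*$. The non-holomorphic part of $\cA$ is an eigenfunction of
$\cT_p$ with eigenvalue $c'_p$, because $\eta(8\tau)^3$ has eigenvalue $pc'_p$.
So $(\cT_p-c'_p)\cA\in\phi_1\Q[\lambda]$, and the expansions at $\frac12$ give
\begin{equation}\label{eq:64}
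(\cT_p-c'_p)\cA\in64\,\phi_1\Z_2[16\lambda].
\end{equation}

Next, $\phi_1\equiv\eta^{21}\equiv\eta(2\tau)^{14}/\eta^7\pmod4$. The last form
vanishes on $\Gamma_0(2)$ only at $\infty$, to order $7/8$, so it spans the
holomorphic forms with its weight and multiplier. It is thus an eigenform, and
its constant term at $0$ shows that the eigenvalue is $\pm(1+p^5)$. Hence
$\phi_1(7p^2)\equiv1+p-\leg{-7}p\pmod4$. This gives $c_p\equiv c'_p\pmod4$ in
Lemma \ref{lem:hecke}.

We apply Lemma \ref{lem:lift} to
$$\cL=\Z_2(a+h)+2\Z_2h+4\phi_1\Z_2[\lambda].$$
Condition (a) is clear, since $2a,2h\in\cL$. Condition (c) follows from
\eqref{eq:CG} and genus theory. For (b) let $p\nmid n$, and put
$w=(p-1)(1+\leg{-n}p)$, a multiple of $4$. The relation
$H(p^2n)=(1+p-\leg{-n}p)H(n)$ gives $W_ph(n)=wh(n)$. In weight $\frac12$ we have
$W_pf(n)=((\cT_p-c'_p)f)(n)+w'f(n)$, where
$$w'=\frac{1+p-\leg{-n}p}{p^*}+\leg np-2\equiv w\pmod8.$$
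Now (b) follows from \eqref{eq:64} and Lemma \ref{lem:hecke}. We conclude that
$2^{\omega(n)}$ divides $a(n)+h(n)$ for square-free $n$.
\end{proof}

\subsection{Overpartitions and sums of squares}
For $f\in\theta^k\Q_2[\lambda]$ and $\delta\in\{1,2\}$, the sequence
$n\mapsto f(\delta n)$ is admissible with character $\leg\delta\cdot$. So is its
restriction to any class mod $8$.

\begin{proof}[Proof of the second congruence of Theorem \ref{thm:cong}]
Let $\cL$ consist of the sequences $f(\delta n)/8$ with
$$f\in\Z_2(\theta^k-\theta^3)+2\Z_2\theta^3+2\theta^k\Z_2[\lambda].$$
Condition (a) is clear. For $\phi=\theta^k$ the constant term gives
$c_p=1+p^{k-2}$. In weight $k/2$, at the exponent $\delta n$, the operator $W_p$
is $\cT_p-c_p$ plus a scalar congruent to $(p-1)(1+\leg{-\delta n}p)$ mod $8$.
This residue does not depend on $k\equiv3\pmod4$. Since $\theta^3$ is an
eigenform, (b) follows from Lemma \ref{lem:hecke}.

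For (c), Gauss's formula deals with $2\theta^3$, and $2\lambda\equiv0\pmod{32}$.
It remains to treat $\theta^k-\theta^3$. Write $\theta^4=1+8G$. Then
$(\theta^k-\theta^3)/8$ is congruent mod $4$ to a multiple of
$G+2G\sum_{x\ge1}q^{x^2}$. By Jacobi's four squares formula, $2^{\omega(n)}$
divides $G(\delta n)$, and $G\equiv\sum_{x\ge1}(q^{x^2}+q^{2x^2})\pmod2$. When
$\omega(n)=2$, each of $x^2+x'^2=\delta n$ and $x^2+2x'^2=\delta n$ has an even
number of positive solutions. This proves (c), and Lemma \ref{lem:lift} applies.
\end{proof}

\section{The valuation of almost all coefficients}\label{sec:main}

In this section $a$ satisfies the hypotheses of Theorem \ref{thm:gen}. We vary a
bounded number of the prime factors of $n$, and show that $a(n)$ cannot be highly
divisible at all the resulting integers. We fix integers $\rho\ge1$,
$j_1,\dots,j_\rho\ge2$, $K$ and $B$, to be chosen at the end, and put
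$j=j_1+\dots+j_\rho$.

\subsection{The choice of variable primes}
A \textbf{link} is a triple $(i,s,k)$ with $1\le i\le\rho$ and $0\le s<j_i$,
where $k=1$ if $s=0$ and $1\le k\le K$ otherwise. Each link has two
\textbf{positions}, its head and its tail. A \textbf{direction} is the set of all
heads, or of all tails, with given $(i,s)$. The $2j_i$ directions with given $i$
form the $i$th \textbf{block}. A \textbf{frame} assigns distinct elements of
$\cI$, and hence prime factors of $n$, to the positions. If $p$ is the prime in
position $\alpha$ we put $\zeta_\alpha=e_p+e_y$.

Suppose that $M=M(n)$ has corank $\rho$. Choose matrices $V,V'$ whose columns are
bases of $\ker M$ and $\ker M\tp$. Let $M^-$ be the inverse of a maximal
invertible submatrix of $M$, padded with zeros. These choices are to depend only
on $M$. The frame is \textbf{good} for $n$ if it takes values in $P(n)$ and:
\begin{itemize}
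\item $\zeta_\alpha\tp V$ is the $i$th unit vector if $\alpha$ is the head of
$(i,0,1)$, and is zero for all other $\alpha$;
\item the same holds for $V'$, with tails in place of heads;
\item for $\alpha\ne\beta$, we have $\zeta_\alpha\tp M^-\zeta_\beta=1$ exactly
when $\alpha$ is the head and $\beta$ the tail of one link with $s\ne0$.
\end{itemize}
For a set $U$ of positions let $\zeta_U$ be the matrix with columns
$\zeta_\alpha$, $\alpha\in U$. For disjoint $U,U'$ of equal size put
$$
M[U,U']=\det\begin{pmatrix}M&\zeta_{U'}\\ \zeta_U\tp&0\end{pmatrix}.
$$

\begin{lemma}\label{lem:frame}
\begin{enumerate}
\item[(1)] There is a constant $\gamma>0$, depending only on $\rho$, the $j_i$
and $K$, with the following property. Outside an event of probability $o(1)$, if
$M(n)$ has corank $\rho$ then a proportion $\gamma+o(1)$ of all frames are good
for $n$.
\item[(2)] For a good frame, $M[U,U']=1$ if and only if $U$ and $U'$ are the
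heads and the tails of a set of links that contains every $(i,0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fill the positions one at a time, avoiding the at most $2\rho$ indices omitted in
forming $M^-$. If $p$ is in position $\alpha$ then $MM^-\zeta_\alpha$ equals
$e_p$, apart from entries at $y$ and at the omitted rows. So the columns of $V$
and the vectors $M^-\zeta_\alpha$ for the filled positions are linearly
independent, and their images under $M$ have boundedly many non-zero entries. The
same holds for the transposes. The conditions on the next prime prescribe its
coordinate in each of these vectors. By Lemma \ref{lem:bal}(2) and Fourier
inversion, all patterns of coordinates occur on $P(n)$ with asymptotically equal
frequency. This gives (1).

Taking the Schur complement of the invertible submatrix gives
$$
M[U,U']=\det\begin{pmatrix}\zeta_U\tp M^-\zeta_{U'}&\zeta_U\tp V\\
V'{}\tp\zeta_{U'}&0\end{pmatrix},
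$$
and (2) follows.
\end{proof}

\subsection{Differences on a grid}
Fix a box and a frame. Write $n=mxy$, where $x$ is the product of the primes in
the frame, and fix $m$. The primes $p\equiv1\pmod4$ in the intervals of the frame
are the \textbf{variable primes}. We consider only those $x$ composed of variable
primes. They form a product set $Y=\prod_dY_d$, where $Y_d$ is the set of choices
of primes for the positions in direction $d$.

A \textbf{grid} is a product of $B$-element subsets of the $Y_d$ in which no
prime is used twice. A \textbf{cube} $C$ with a non-empty set $D$ of directions
is a product of two points of $Y_d$ for each $d\in D$, and one point for each
other $d$. We write $\Delta_C$ for the alternating sum over its vertices. A prime
$y$ \textbf{splits} $x$ if $\leg py=1$ for all $p\mid x$. Choose a quartic
character $\psi_p$ mod $p$ for each variable prime. If $y$ splits $x$ we put
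$$
f(x,y)=\frac{a(mxy)}{2^{\omega(mxy)}}\prod_{p\mid x}\psi_p(y)\in\Z_2.
$$
The last product is $\pm1$.

Let $\fF$ be the free pro-$2$ group with two generators for the prime $2$, and a
generator $\sigma_p$ for each $p$ that divides $m$ or is variable. Map the
generators to inertia elements, dual to the quadratic characters of discriminants
$-4$, $8$ and $p^*$. By the Burnside basis theorem, $\fF$ then maps onto the
Galois group of the maximal $2$-extension of $\Q$ unramified at all other finite
primes. Put $\fF_1=\fF$ and $\fF_{s+1}=\fF_s^2[\fF,\fF_s]$. The squares and
commutators of the generators form a basis of $\fF_2/\fF_3$.

Suppose that $\sigma\in\fF$ has even exponent sums in $\sigma_p$ and
$\sigma_{p'}$. Kill all other generators, and let $\mu(p,p')\in\F_2$ be the
exponent of $[\sigma_p,\sigma_{p'}]$ in the result, mod $\fF_3$. For positions
$\alpha,\beta$ in different directions of a cube $C$ in a grid, put
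$$r_{\alpha\beta}=\sum\mu(p,p').$$
The sum is over the two primes $p$ of $C$ in position $\alpha$ and the two primes
$p'$ in position $\beta$. If $C$ has all the directions of the first $i$ blocks,
define
\begin{equation}\label{eq:Phi}
\Phi_i(C)=\sum\det(r_{\alpha\beta})_{\alpha\in U,\ \beta\in U'}\in\F_2.
\end{equation}
This sum is over all choices of one link for each $(i',s)$ with $i'\le i$, and
$U,U'$ are the heads and the tails of the chosen links. Put $\Phi_0=1$.

Suppose that the symbols between the primes of $x$ are constant on the grid. Let
$d_\alpha$ be the product of the two primes of $C$ in position $\alpha$. By the
R\'edei--Reichardt theorem \cite{St}, $\Q(\sqrt{d_\alpha},\sqrt{d_\beta})$ lies
in a dihedral field of degree $8$, which is cyclic over
$\Q(\sqrt{d_\alpha d_\beta})$ and unramified over it at all finite primes. The
four generators concerned map to reflections, and all others map to $1$. So the
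image of $\sigma$ is the central element $r_{\alpha\beta}$. Thus, when $\sigma$
lifts the Frobenius of a prime $y$ that splits the vertices of $C$, the number
$r_{\alpha\beta}$ is a R\'edei symbol and depends only on $y$. We then write
$\Phi_i(C,y)$.

\begin{prop}\label{prop:diff}
For large $X$, all but a proportion $1/L$ of $Y$ is a disjoint union of grids
with the following properties.
\begin{enumerate}
\item[(1)] The residues mod $8$ of the primes of $mx$, and the symbols between
them, are constant on the grid.
\item[(2)] If $C$ is a cube in the grid with directions $D$, and $y\in I_t$
splits its vertices, then
$\Delta_Cf(\cdot,y)\equiv0\pmod{2^{\lceil|D|/2\rceil}}$.
\item[(3)] Suppose also that $C$ has all $2j$ directions, that $mxy$ lies in the
residue class of $a$, and that the frame is good for $mxy$. Then
$$\Delta_Cf(\cdot,y)\equiv2^j\,\Phi_\rho(C,y)\pmod{2^{j+1}}.$$
\end{enumerate}
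\end{prop}

\begin{proof}
\emph{Step 1: the form attached to a cube.}
For each vertex $x$ of a cube $C$ take $a_{mx}/2^{\omega(mx)}$. Twist it by
$\frac12(\psi_p+\bar\psi_p)$ for each $p\mid x$. For each other prime $p$ of $C$,
twist it by the indicator of the non-zero squares mod $p$. Since
$\psi_p^2=\leg p\cdot$, all the resulting forms have the same weight and the same
character $\chi\leg m\cdot$. Let $g_C$ be their alternating sum. Then
$g_C(y)=2\Delta_Cf(\cdot,y)$ if the prime $y\nmid 2m$ splits the vertices of $C$,
and $g_C$ vanishes at all other primes. By \eqref{eq:hyp},
\begin{equation}\label{eq:gdiv}
2^{\omega(n')}\mid g_C(n')\qquad\text{for square-free }n'.
\end{equation}
By Lemma \ref{lem:mod2}(2), it follows that $g_C$ is integral.

Suppose that $2^v\mid g_C$, and take $\TT,T,\ell$ for $g_C/2^v$. Let $\fm$ be the
ideal generated by the values of $T$. By \eqref{eq:coef} and \eqref{eq:gdiv} we
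have $\fm^{v+1}=0$. Extend $T$ linearly to the group ring over $\TT$ of the
Galois group, and let $\cR$ be the quotient of this ring by the radical of the
pairing $T(\xi\xi')$. By \eqref{eq:trace},
\begin{equation}\label{eq:CH}
\sigma^2=1+T(\sigma)\sigma\quad\text{in }\cR.
\end{equation}
So the image of the Galois group in $\cR$ is a $2$-group, and we may regard
$h_C=\ell\circ T$ as a function on $\fF$. Also $\cR/\fm\cR$ is commutative, and
by induction $\fF_s$ maps into $1+\fm^{s-1}\cR$.

\emph{Step 2: a difference identity.}
Let $\fF^0$ be the subgroup on which all variable generators have even exponent
sum. For $I\subset D$ let $\pi_I$ be the endomorphism of $\fF$ that kills the
generators belonging to the directions in $D\setminus I$. Given $\sigma\in\fF^0$,
put $\sigma_0=\pi_\emptyset(\sigma)$ and $w=\sigma_0^{-1}\sigma\in\fF_2$. Order
the non-empty subsets of $D$ by increasing size. Hall's collection process gives
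$$\pi_I(w)=\prod_{\emptyset\ne J\subset I}w_J\qquad(I\subset D),$$
with $w_J$ in the $|J|$th term of the lower central series. By induction every
$w_J$ also lies in $\fF_2$. Hence $w_J-1\in\fm^{\max(1,|J|-1)}\cR$. This exponent
is at least $|J|/2$, with equality only for $|J|=2$.

Expand $\sum_I\pi_I(w)$ in products of the $w_J-1$. In characteristic $2$, only
the families of sets $J$ with union $D$ survive. Since $T$ takes values in $\fm$,
we obtain
\begin{equation}\label{eq:van}
\sum_{I\subset D}h_C(\pi_I\sigma)=0\qquad\text{if }v\le\lceil|D|/2\rceil.
\end{equation}
If $|D|=2j$ and $v=j+1$ we obtain instead
\begin{equation}\label{eq:top}
\sum_{I\subset D}h_C(\pi_I\sigma)
=\sum_{\{J_1,\dots,J_j\}}\ell\bigl(T(\sigma_0(w_{J_1}-1)\cdots(w_{J_j}-1))\bigr),
\end{equation}
where the sum is over the partitions of $D$ into pairs.

\emph{Step 3: finding the grids.}
It is enough to find one suitable grid inside any subset of $Y$ of density at
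least $1/L$. Pass to a subset of density $\exp(-O(L^2))$ on which (1) holds and
$a(mx)/2^{\omega(mx)}$ is constant mod $2^{j+2}$. For the moment regard a grid as
a list of ordered $B$-tuples, with repetitions allowed. By H\"older's inequality,
a proportion $\exp(-O(L^2))$ of all grids lie in this subset.

We refine this family of grids in stages $v=0,1,\dots,j+1$. At the start of stage
$v$, we will have $2^v\mid g_C$ for every cube $C$ with
$\lceil|D|/2\rceil\ge v-1$ in every remaining grid. For each direction $d$ in
turn, we then impose on all these cubes with $d\in D$ the condition
\begin{equation}\label{eq:cond}
h_C\circ\pi_{D\setminus\{d\}}=0\quad\text{on }\fF^0.
\end{equation}
After this, only the term $I=D$ remains on the left of \eqref{eq:van} and
\eqref{eq:top}. If $v\le\lceil|D|/2\rceil$ then $h_C=0$ on $\fF^0$, so $g_C/2^v$
is even at all primes. It is even at $1$ by the choice of subset. Hence
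$2^{v+1}\mid g_C$, as required for the next stage. This will prove (2).

We must check that enough grids survive. On $\fF^0$ the function $h_C$ is
determined by the values $2\Delta_Cf(\cdot,y)$ at primes $y$ that split all of
$Y$. So it is additive when two cubes are joined along a face in any direction.
Consequently each of our families has the following property. Once the tuples in
all directions but one are fixed, the permitted $B$-tuples in that direction are
those contained in one member of a certain collection of disjoint sets.

Fix the tuples in the directions other than $d$. The function in \eqref{eq:cond}
then involves only $t+O(1)$ fixed generators, and it factors through
$\fF/\fF_{v+2}$. On each coset of $\fF_2$ it is killed by the $(v+1)$st power of
the augmentation ideal of $\fF_2/\fF_{v+2}$, a group with $t^{O(1)}$ relevant
generators. So it lies in a fixed space of dimension at most
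$2^tt^{O(1)}\le(\log X)^{0.77}$. By additivity in direction $d$, imposing
\eqref{eq:cond} cuts each of the disjoint sets into at most
$Q=\exp(O((\log X)^{0.77}))$ pieces. By convexity, a proportion at least
$Q^{1-B}$ of the grids is retained.

There are boundedly many steps, so a proportion $\exp(-O((\log X)^{0.77}))$ of
all grids survive. The proportion with a repeated prime is at most
$\exp(-\frac12(\log X)^{0.8})$. So some surviving grid has no repeated prime.

\emph{Step 4: the first non-zero digit.}
In the situation of (3), let $\sigma\in\fF^0$ lift the Frobenius of $y$ in the
maximal $2$-extension unramified outside $2m$ and the primes of $C$. We must show
that the right side of \eqref{eq:top} is $\Phi_\rho(C,y)$. The map
$\xi\mapsto\xi-1$ is a homomorphism from $\fF_2/\fF_3$ to $\fm\cR/\fm^2\cR$.
Modulo $\fF_3$ we have
$$
w_{\{d,d'\}}\equiv\prod[\sigma_p,\sigma_{p'}]^{\mu(p,p')},\qquad
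[\sigma_p,\sigma_{p'}]\equiv\sigma_p^2\sigma_{p'}^2(\sigma_p\sigma_{p'})^2,
$$
where $p$ and $p'$ belong to the directions $d$ and $d'$. Only the primes of $C$
contribute in $\cR$. By \eqref{eq:CH}, the coefficient of
$\prod_{i=1}^j\mu(p_i,p'_i)$ in \eqref{eq:top} is
\begin{equation}\label{eq:eps}
\sum_{\epsilon,\epsilon'\in\{0,1\}^j}
\ell\bigl(T(\xi_1)\cdots T(\xi_j)\,T(\sigma_0\xi_1\cdots\xi_j)\bigr),
\qquad\xi_i=\sigma_{p_i}^{\epsilon_i}\sigma_{p_i'}^{\epsilon'_i}.
\end{equation}
Here $p_1,p'_1,\dots,p_j,p'_j$ now denote primes of $C$, one from each direction.

Choose new primes $y_1,\dots,y_j,y_0$ whose Frobenius classes in a sufficiently
large finite quotient are those of $\xi_1,\dots,\xi_j$ and
$\sigma_0\xi_1\cdots\xi_j$. Then $y_1,\dots,y_j\equiv1\pmod8$. Choosing the primes
successively, we can make all symbols between them equal to $1$. By
\eqref{eq:coef}, \eqref{eq:hyp} and \eqref{eq:redei}, the summand in
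\eqref{eq:eps} is
$$\sum_{x\in C}\det M(mxy_0y_1\cdots y_j).$$
If $x$ does not contain $p_i$, this determinant is independent of $\epsilon_i$
and cancels in \eqref{eq:eps}. The same holds for $p'_i$. So only the vertex $x$
containing all $2j$ primes contributes.

For this $x$ put $M=M(mxy)$, and identify the index $y_0$ with $y$. Let
$\zeta_i,\zeta'_i$ be the vectors attached to the positions of $p_i,p'_i$, and
put $f_i=e_{y_i}+e_y$. When $\epsilon=\epsilon'=0$ our matrix is $M\oplus0$.
Putting $\epsilon_i=1$ changes the symbols of $p_i$ with both $y_i$ and $y_0$.
This adds
$$
(\zeta_i+f_i)(\zeta_i+f_i)\tp+\zeta_i\zeta_i\tp
=\zeta_if_i\tp+f_i\zeta_i\tp+f_if_i\tp.
$$
After the change of basis $f_i\mapsto e_{y_i}$, the determinant is therefore
$$
\det\begin{pmatrix}M&N\\N\tp&\mathrm{diag}(\epsilon_i+\epsilon'_i)\end{pmatrix},
$$
where $N$ has columns $\epsilon_i\zeta_i+\epsilon'_i\zeta'_i$. Summing over
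$\epsilon$ and $\epsilon'$ extracts the coefficient of
$\prod\epsilon_i\epsilon'_i$. This coefficient is $\sum M[U,U']$, taken over the
$2^j$ ways to put one position of each pair in $U$ and the other in $U'$.

Finally sum over the pairings and the primes. The right side of \eqref{eq:top}
becomes
$$\sum M[U,U']\det(r_{\alpha\beta})_{\alpha\in U,\ \beta\in U'},$$
where $U\cup U'$ contains exactly one position from each direction. By
Lemma \ref{lem:frame}(2) this is $\Phi_\rho(C,y)$.
\end{proof}

\subsection{Uniformity of $\Phi_i$}
Given one of these grids and $y\in I_t$, the points of the grid split by $y$ form
a product set $\Gamma_y$. A random cube in a product set is obtained by choosing
two independent uniform points. For degenerate cubes we use the same formula
\eqref{eq:Phi}.

\begin{lemma}\label{lem:unif}
Let $\kappa>0$, and let $K$ be large in terms of $\kappa$ and the $j_i$. For each
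grid, all but a proportion $o_{B\to\infty}(1)$ of the primes $y\in I_t$ satisfy
$\Gamma_y\ne\emptyset$ and
\begin{equation}\label{eq:unif}
\EE_{C\subset\Gamma_y}\,1_{\Phi_{i-1}(C,y)=1}\,(-1)^{\Phi_i(C,y)}\le\kappa
\qquad(1\le i\le\rho),
\end{equation}
provided that $X$ is large in terms of $B$.
\end{lemma}

\begin{proof}
First replace the Frobenius of $y$ by a Haar random element of $\fF$. With
probability $1-o_{B\to\infty}(1)$, every side of $\Gamma_y$ has at least
$\sqrt B$ points. Given $\Gamma_y$, the $\mu(p,p')$ for its primes are independent
uniform bits. So for a non-degenerate cube the $r_{\alpha\beta}$, with $\alpha$ a
head and $\beta$ a tail, are independent uniform bits. Cubes with no prime in
common are independent.

Fix a non-degenerate cube. For $s$ mod $j_i$ let $X_s$ be the matrix of the
$r_{\alpha\beta}$ with $\alpha$ a head of type $(i,s)$ and $\beta$ a tail of type
$(i,s+1)$. Then $\Phi_i$ is affine in each $X_s$. Its part that is linear in all
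of them is $\Phi_{i-1}\,X_0X_1\cdots X_{j_i-1}$, where $X_0$ is a row and
$X_{j_i-1}$ a column. Fix all other $r_{\alpha\beta}$, with $\Phi_{i-1}=1$.
Applying the Cauchy--Schwarz inequality once for each $X_s$ gives
$$
\bigl|\EE(-1)^{\Phi_i}\bigr|^{2^{j_i}}\le\EE(-1)^{X_0\cdots X_{j_i-1}}
=\PP(X_1\cdots X_{j_i-1}=0)\le j_i2^{-K}.
$$
So the left side of \eqref{eq:unif} has mean at most $\kappa/2+O(B^{-1/2})$ and
variance $O(B^{-1/2})$. By Chebyshev's inequality it exceeds $\kappa$ with
probability $o_{B\to\infty}(1)$.

The exceptional event is a union of conjugacy classes in the Galois group $G$ of
the field $E$ generated by the square roots of the primes of the grid and by the
dihedral fields above. This field has bounded degree $n_E$, and its discriminant
satisfies $\log D_E\ll(\log X)^{0.9}$. We use the Chebotarev theorem of Thorner
and Zaman \cite{TZ}. For $x$ above a fixed power of $D_En_E^{n_E}$, it states that
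the number of primes up to $x$ in a class $\mathcal C$ is
$$
\frac{|\mathcal C|}{|G|}\bigl(\mathrm{Li}(x)-\vartheta\,\mathrm{Li}(x^{\beta})\bigr)
\Bigl(1+O\bigl(e^{-c\log x/\log(D_En_E^{n_E})}+e^{-\sqrt{c\log x/n_E}}\bigr)\Bigr),
$$
where $c>0$, $|\vartheta|\le1$ and $\beta<1$. On $I_t$ the relative error is
$o(L^{-2})$. So each class contains a proportion at most $3|\mathcal C|/|G|$ of
the primes in $I_t$, and the lemma follows.
\end{proof}

\subsection{A lemma on cubes}
Consider a finite product of $d\ge2$ sets, with uniform measure $|\cdot|$. Call a
function \textbf{decomposable} if it is an average of products
$\varphi_1\cdots\varphi_d$, where $|\varphi_s|\le1$ and $\varphi_s$ does not
depend on the $s$th coordinate. Products of decomposable functions are
decomposable. For an $\F_2$-valued function $\tau$, define Gowers's box norm by
$\|\tau\|^{2^d}=\EE_C(-1)^{\Delta_C\tau}$. Repeated use of the Cauchy--Schwarz
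inequality gives two standard facts. First,
$|\EE(-1)^\tau\varphi|\le\|\tau\|$ for decomposable $\varphi$. Second,
$\PP(C\subset Z)\ge|Z|^{2^d}$ for every set $Z$.

\begin{lemma}\label{lem:cube}
Let $Z\subset Z'$, where the indicator of $Z'$ is decomposable. For $N\ge1$,
$$
N\,\PP(C\subset Z,\ \Delta_C\tau=1)\ge
\tfrac12|Z|-|Z'\setminus Z|-\epsilon_d(N)-2^N\|\tau\|,
$$
where $\epsilon_d(N)=N^{-2^{-d-1}}+e^{-\sqrt N}$.
\end{lemma}

\begin{proof}
Choose independent uniform points $x_1,\dots,x_N$, and let $C_s(x)$ be the cube
spanned by $x$ and $x_s$. Let $E_s$ be the set of $x$ such that all vertices of
$C_s(x)$ other than $x$ lie in $Z$. Put
$E'_s=E_s\setminus(E_1\cup\dots\cup E_{s-1})$.

Each of these other vertices omits a coordinate of $x$. So the indicator of
$Z'\cap E'_s$ is a signed sum of $2^{s-1}$ decomposable functions, and
$(-1)^{\Delta_{C_s(x)}\tau}$ is $(-1)^{\tau(x)}$ times a decomposable function.
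Hence $\Delta_{C_s(x)}\tau=1$ on a subset of $Z'\cap E'_s$ of measure at least
$\frac12|Z\cap E'_s|-2^{s-1}\|\tau\|$. Sum over $s$ and remove $Z'\setminus Z$.
The set of $x$ for which some $C_s(x)$ lies in $Z$ and has
$\Delta_{C_s(x)}\tau=1$ therefore has measure at least
$$\tfrac12\Bigl|Z\cap\bigcup_sE_s\Bigr|-|Z'\setminus Z|-2^N\|\tau\|.$$

Let $Z_0$ be the set of $x\in Z$ with $\PP(x\in E_1)\le N^{-1/2}$. Then
$|Z_0|^{2^d}\le\PP(C\subset Z_0)\le N^{-1/2}$. Every other point of $Z$ misses
all the $E_s$ with probability at most $e^{-\sqrt N}$. Taking expectations
completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}
Suppose that the theorem is false. By Lemma \ref{lem:bal}(1) and a diagonal
argument, there are a corank $\rho$ and a sequence of $X$ tending to infinity
with two properties. The event that $n$ lies in the residue class of $a$ and
$M(n)$ has corank $\rho$ has probability bounded below. Given this event, the
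probability of
$$Z_J=\{n:\ \nu(a(n))\ge\omega(n)+J\}$$
tends to a limit $\beta_J$ for each $J$, and $\beta_J$ decreases to some
$\beta>0$. By \eqref{eq:hyp} and \eqref{eq:redei} we have $\rho\ge1$.

Put $c_0=\beta/2$. For $i=1,\dots,\rho$ choose first $j_i\ge2$ and then $N_i$ so
that
$$
4^{j_1+\dots+j_{i-1}}(\beta_{j_i}-\beta)<c_{i-1}/10,\qquad
\epsilon_{2j_i}(N_i)<c_{i-1}/10,
$$
and put $c_i=c_{i-1}/(10N_i)$. Choose $\kappa>0$ with
$2^{N_i}\kappa^{4^{-j_i}}<c_{i-1}/10$ for all $i$. Then choose $K$ as in
Lemma \ref{lem:unif}, and finally take $B$ large.

Choose $n$ and a frame at random. Condition on the event above and on the frame
being good. By Lemma \ref{lem:frame}(1), the probability of this condition is
bounded below independently of $B$, and the conditional probability of $Z_J$
still tends to $\beta_J$. Condition further on $x$ lying in one of the grids of
Proposition \ref{prop:diff}, and on $y$ satisfying \eqref{eq:unif} for that grid.
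This changes all probabilities by an amount that is as small as we wish when $B$
and then $X$ are large. By Proposition \ref{prop:diff}(1), $M(mxy)$ is constant
on $\Gamma_y$. So, given the box, the frame, $m$, the grid and $y$, the point $x$
is uniform on $\Gamma_y$.

Choose a second point $x'\in\Gamma_y$ independently. Let $C_i$ be the cube
spanned by $x$ and $x'$ in the directions of the first $i$ blocks, with the
coordinates of $x$ in all other directions. Identifying $x$ with $mxy$, put
$$P_i=\PP\bigl(C_i\subset Z_{j+1}\text{ and }\Phi_i(C_i,y)=1\bigr).$$
We claim that $P_i\ge c_i$ for all $i$. This is clear for $i=0$.

Let $i\ge1$. Fix everything except the coordinates of $x$ and $x'$ in block $i$,
and suppose that $\Phi_{i-1}=1$. In the product of the $2j_i$ sides of $\Gamma_y$
belonging to block $i$, let $Z$ be the set of points for which
$C_{i-1}\subset Z_{j+1}$. Let $Z'$ be the set for which
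$C_{i-1}\subset Z_{j_i}$.

By Proposition \ref{prop:diff}(2), at each vertex of $C_{i-1}$ the function
$f\bmod2^{j_i}$ has vanishing differences on the cubes of block $i$. It is
therefore a sum of functions that each omit a coordinate. Expanding in additive
characters mod $2^{j_i}$ shows that the indicator of $Z'$ is decomposable.

Each monomial in \eqref{eq:Phi} uses every direction of the first $i$ blocks
exactly once. So $\Phi_i=\Delta\tau$ for some function $\tau$ on block $i$. By
\eqref{eq:unif} and H\"older's inequality, the mean of
$1_{\Phi_{i-1}=1}\|\tau\|$ is at most $\kappa^{4^{-j_i}}$. Averaging
Lemma \ref{lem:cube} now gives
$$
N_iP_i\ge\tfrac12P_{i-1}
-4^{j_1+\dots+j_{i-1}}\,\PP(Z_{j_i}\setminus Z_{j+1})
-\epsilon_{2j_i}(N_i)-2^{N_i}\kappa^{4^{-j_i}}
\ge\frac{c_{i-1}}{10}.
$$
This proves the claim.

In particular $P_\rho>0$. So there is a cube $C$, with all $2j$ directions, on
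which $f(\cdot,y)\equiv0\pmod{2^{j+1}}$ and for which $\Phi_\rho(C,y)=1$. This
contradicts Proposition \ref{prop:diff}(3). \qed

\section{Conclusion}

The mod $4$ relation between $A(q)$ and class numbers extends to the first digit
beyond genus theory, and that digit controls the valuation of almost all
coefficients. In the case of $H(n)$ and $r_3(n)$, the argument gives a new proof
of the consequence of Smith's theorem that the $2$-part of the number of classes
per genus is bounded in probability.

Some questions remain. We obtain no rate of decay, and we do not determine the
limiting distribution of the errors in Theorem \ref{thm:main}. It is natural to
expect the law that Smith found for class numbers. Our method also needs a class
number that supplies the first digit. For this reason it does not cover
$\overline p(8n+7)$, the third order function $\psi(q)$, or the spt-function.

\end{document}
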